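\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bba}{\mathbb{A}}\newcommand{\bbq}{\mathbb{Q}}\newcommand{\bbp}{\mathbb{P}}
\newcommand{\caa}{\mathcal{A}}\newcommand{\cag}{\mathcal{G}}\newcommand{\cah}{\mathcal{H}}
\newcommand{\caj}{\mathcal{J}}\newcommand{\cax}{\mathcal{X}}
\DeclareMathOperator{\cl}{cl}\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\jac}{Jac}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rank jumps from a tangent line]{Raising the rank of a unirational family of abelian varieties with a tangent line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11G10; Secondary 14H40, 14K15}
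\keywords{Abelian and Jacobian varieties, Mordell--Weil group, rank, base change}

\begin{abstract}
Let $\caa\to\bbp^1$ be a family of abelian varieties over a number field $k$, with $\caa$ unirational over $k$. Hindry and Salgado proved that some base change $\bbp^1\to\bbp^1$ raises the generic rank, and hence that infinitely many rational fibres have rank above the generic rank. We obtain such a base change by linear algebra: restrict the unirational parametrisation to a line whose image is tangent to a good fibre. The chain rule shows that the resulting section is independent of the old ones. The statement on fibres then follows from finite generation and Hilbert's irreducibility theorem in one variable.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a number field $k$ and a smooth projective geometrically connected curve $B/k$, with function field $K$. We consider a \textit{family of abelian varieties} $\pi:\caa\to B$. Thus $\caa$ is a projective $k$-variety, $\pi$ is flat, and its generic fibre is an abelian variety $A/K$ of dimension $g\geq1$. Choose a dense open set $U\subset B$ over which $\caa_U:=\pi^{-1}(U)$ is an abelian scheme. By properness, the elements of $A(K)$ are the sections $U\to\caa_U$.

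The specialisation theorems of N\'eron \cite{ne} and Silverman \cite{sil} give $\rk\caa_t(k)\geq\rk A(K)$ for most $t\in U(k)$ when $B=\bbp^1_k$. One would like to find infinitely many $t$ where the inequality is strict. Billard \cite{bi} did so for non-isotrivial $\bbq$-rational elliptic surfaces, Salgado \cite{sal} for $k$-unirational elliptic surfaces, and Hindry and Salgado \cite{hs} for $k$-unirational families of any relative dimension. Our purpose is to give a short proof of the theorems of \cite{hs}. One hypothesis covers all of them.

\begin{definition}
The family $\pi$ satisfies condition $(\cah)$ if there are a dense open subset $W$ of an affine space $\bba^n_k$ and a $k$-morphism $F:W\to\caa_U$ whose image has dimension at least $2$.
\end{definition}

Since $\dim\caa=g+1\geq2$, this holds when $\caa$ is $k$-unirational, which is condition $(\cah_1)$ of \cite{hs}. It also holds when $\caa$ merely contains a $k$-unirational surface dominating $B$, as in \cite[Corollaries 4.2 and 4.3]{hs}. The next two statements therefore contain Theorems 1.4 and 1.5 of \cite{hs}.

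\begin{theorem}\label{fibres}
Under condition $(\cah)$, there are infinitely many $t\in U(k)$ with
\begin{equation}\label{jump}
\rk\caa_t(k)\geq\rk A(K)+1.
\end{equation}
\end{theorem}

It is a consequence of the following more precise result.

\begin{theorem}\label{cover}
Under condition $(\cah)$, there is a finite $k$-morphism $\psi:C\to B$ such that
\begin{enumerate}
\item $\rk A(k(C))\geq\rk A(K)+1$;
\item $C=\bbp^1_k$, and in particular $C(k)$ is infinite.
\end{enumerate}
\end{theorem}

In \cite{hs} the curve $C$ is found in a pencil, by showing that only finitely many members can fail. That argument uses lower bounds for the degrees of torsion points, Kummer theory resting on Faltings' theorems, and N\'eron--Tate heights computed on N\'eron models.

Colliot-Th\'el\`ene \cite{ct} later gave a much shorter proof of Theorem \ref{fibres}, the simplest earlier one we know. He notes that the generic point of $W$ raises the rank over the field $k(W)$, of transcendence degree $n\geq2$, and then invokes N\'eron's specialisation theorem over $W$. This does not yet produce a curve. He suggests \cite[Remarques 3.6 (ii), (iv)]{ct} that a specialisation argument in the manner of N\'eron should give Theorem \ref{cover} as well. His paper also treats bases of higher dimension and thin sets, which we do not discuss.

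Here the curve is written down at once. It is $s\mapsto F(a+sv)$, where $v$ solves one linear equation, expressing that the curve is tangent to a fibre at $s=0$. The proof of Theorem \ref{cover} involves no specialisation, no heights and no Galois theory. It uses two elementary facts \cite[\S\S3, 8, 20]{mi}:
\begin{enumerate}
\item[(a)] every morphism from $\bbp^1$ to an abelian variety is constant;
\item[(b)] on an abelian scheme in characteristic zero, multiplication $[m]$ by an integer $m\geq1$ is finite and \'etale.
\end{enumerate}
To pass to Theorem \ref{fibres} one then only has to specialise one variable. We prove what is needed in a paragraph, so no specialisation theorem is assumed.

\begin{remark}
The use of tangency is not new. Bogomolov and Tschinkel \cite[\S2]{bt} observed that a multisection of an elliptic fibration which ramifies over a smooth fibre is not torsion; they call it \textit{saliently ramified}. Pasten and Salgado \cite[\S3]{ps} showed that it is even independent of the old sections. This has been applied to elliptic K3 surfaces \cite{ps,gs} and extended to families of Jacobians by Arriola Corpion and Salgado \cite[\S2]{as}. Lemma \ref{key} is this criterion, for an arbitrary family and proved by differentiating. What we add is the observation that unirationality always supplies such a curve, rational over $k$ itself.
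\end{remark}

Now let $\cax\to B$ be a \textit{family of curves}, that is, a projective surface flat over $B$ whose generic fibre $X/K$ is smooth and geometrically connected. Write $J=\jac(X)$ and let $\caj\to B$ be the associated family of Jacobians. The genus of a curve will mean that of its smooth projective model.

\begin{theorem}\label{jacobians}
Suppose that there is a generically finite $B$-morphism $f$ from $\cax$ onto a $k$-unirational surface $\cax_0$ whose generic fibre over $B$ has genus at least $1$. Then $\caj\to B$ satisfies $(\cah)$, so the conclusions of Theorems \ref{fibres} and \ref{cover} hold for it.
\end{theorem}

This gives Theorems 1.9 and 1.10 of \cite{hs}, without their assumption that the degree of $f$ is at most the genus of $X$.

\smallskip

\noindent{\bf Plan.} Section \ref{spec} contains the arithmetic preliminaries. Theorem \ref{cover} is proved in Section \ref{keysection}, and Theorem \ref{fibres} is deduced from it there. Section \ref{jacsection} treats Jacobians, and Section \ref{example} illustrates the method on a family of hyperelliptic curves.

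\section{Specialisation}\label{spec}

We quote two classical theorems.
\begin{itemize}
\item (Mordell--Weil--N\'eron; see \cite{ne,ln}.) The group of rational points of an abelian variety over a finitely generated extension of $\bbq$ is finitely generated. This is also why the ranks above are finite.
\item (Hilbert; see \cite[Chapter 9]{se}.) Let $V\subset\bbp^1_k$ be a dense open set, and let $Y_i\to V$ be finitely many connected finite \'etale covers, each of degree at least $2$. Then infinitely many points of $V(k)$ lie outside the images of all the sets $Y_i(k)$.
\end{itemize}

The following is a weak form of N\'eron's theorem. Its proof is a shortened version of the classical argument by division of points \cite[\S11.1]{se}. Because we only need ranks, torsion requires no separate treatment.

\begin{lemma}\label{neron}
Let $\cag$ be an abelian scheme over a dense open set $V\subset\bbp^1_k$, and let $\Gamma$ be its group of sections. Then $\rk\cag_u(k)\geq\rk\Gamma$ for infinitely many $u\in V(k)$.
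\end{lemma}

\begin{proof}
For $P\in\Gamma$, the scheme of halves $H_P:=[2]^{-1}(P(V))$ is finite \'etale over $V$, by (b). Translation by $R\in\Gamma$ is a $V$-isomorphism $H_P\to H_{P+2R}$. As $\Gamma$ is finitely generated, $\Gamma/2\Gamma$ is finite, so the $H_P$ fall into finitely many isomorphism classes over $V$. By Hilbert's theorem there are infinitely many $u\in V(k)$ such that, for every $P$, each $k$-point of $H_P$ above $u$ lies on a connected component of degree one.

Fix such a $u$, and let $N$ be the kernel of the evaluation map $\Gamma\to\cag_u(k)$. If $P\in N$, the origin of $\cag_u$ is a $k$-point of $H_P$. The component through it is then the image of a section $R$, with $2R=P$ and $R(u)=0$. Hence $N=2N$. Being finitely generated, $N$ has rank zero.
\end{proof}

\section{A key lemma}\label{keysection}

Let $C/k$ be a smooth projective geometrically connected curve, and let $Q:C\to\caa$ be a $k$-morphism such that $\psi:=\pi\circ Q$ is non-constant. Then $\psi$ embeds $K$ in $k(C)$, and $Q$ is a point of $A(k(C))$, the \textit{new section}. The inclusion $A(K)\subset A(k(C))$ sends $P$ to the \textit{old section} $P\circ\psi$.

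\begin{lemma}\label{key}
Suppose that at some point $c\in C(\bar k)$ with $\psi(c)\in U$ we have
\[
dQ_c\neq0\qquad\text{and}\qquad d\psi_c=0.
\]
Then no positive multiple of $Q$ lies in $A(K)$. Hence $\rk A(k(C))\geq\rk A(K)+1$.
\end{lemma}

\begin{proof}
A relation $mQ=P$, with $m\geq1$ and $P\in A(K)$, says that $[m]\circ Q=P\circ\psi$ as morphisms $\psi^{-1}(U)\to\caa_U$. Differentiating at $c$ gives
\[
d[m]_{Q(c)}\circ dQ_c=dP_{\psi(c)}\circ d\psi_c=0.
\]
By (b) the map $d[m]_{Q(c)}$ is injective, so $dQ_c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
In characteristic zero, the generic rank of $dF$ is the dimension of the image of $F$. Since $k$-points are dense in $\bba^n_k$, there is $a\in W(k)$ at which $dF_a$ has rank at least $2$. On the other hand $d(\pi\circ F)_a$ has rank at most $1$, because $B$ is a curve. So there is $v\in k^n$ with
\begin{equation}\label{vertical}
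dF_a(v)\neq0\qquad\text{and}\qquad d(\pi\circ F)_a(v)=0.
\end{equation}
The rational map
\[
Q(s):=F(a+sv)
\]
extends to a $k$-morphism $Q:\bbp^1_k\to\caa$, as $\caa$ is projective. Put $\psi=\pi\circ Q$. Then $\psi(0)\in U$, and \eqref{vertical} says that $dQ_0\neq0$ and $d\psi_0=0$.

If $\psi$ were constant, $Q$ would be a non-constant morphism from $\bbp^1$ to the abelian variety $\caa_{\psi(0)}$, contrary to (a). So $\psi$ is finite, and Lemma \ref{key} applies with $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibres}]
Take $\psi:C=\bbp^1_k\to B$ as in Theorem \ref{cover}, and set $V=\psi^{-1}(U)$. The abelian scheme $\caa_U\times_UV$ over $V$ has group of sections $A(k(C))$, and its fibre at $u\in V(k)$ is $\caa_{\psi(u)}$. By Lemma \ref{neron},
\[
\rk\caa_{\psi(u)}(k)\geq\rk A(k(C))\geq\rk A(K)+1
\]
for infinitely many $u\in V(k)$. Since $\psi$ is finite, these give infinitely many points $t=\psi(u)$.
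\end{proof}

\begin{remark}
The construction of $Q$, and the proof that no positive multiple of it lies in $A(K)$, are valid over any field $k$ of characteristic zero.
\end{remark}

\begin{remark}
The lower bound of \cite[Remark 1.7]{hs} also follows. Let $H_k$ be the multiplicative height relative to $k$. Identify $B$ with $\bbp^1_k$ by L\"uroth's theorem, and put $\delta=\deg\psi$. The points discarded in the proof of Lemma \ref{neron} form a thin set, which has density zero \cite[\S13.1]{se}. So $\gg T^2$ points $u$ with $H_k(u)\leq T$ remain, for $T$ large. As $H_k(\psi(u))\ll H_k(u)^\delta$ and $\psi$ is at most $\delta$-to-one, \eqref{jump} holds for $\gg T^{2/\delta}$ points $t$ with $H_k(t)\leq T$.
\end{remark}

\section{Families of Jacobians}\label{jacsection}

As in \cite[Section 5]{hs}, we map $\cax_0$ to $\caj$ by pulling back divisors. Working directly with Jacobians, rather than with symmetric powers, makes the degree of $f$ irrelevant.

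\begin{proof}[Proof of Theorem \ref{jacobians}]
Let $X_0/K$ be the smooth projective model of the generic fibre of $\cax_0\to B$. Then $f$ induces a finite surjective morphism $X\to X_0$, again denoted $f$. In particular $X_0$ is geometrically connected. Let $J_0$ be its Jacobian, and choose a closed point $D$ of $X_0$, of degree $e$ say. Consider the $K$-morphism
\[
j:X_0\longrightarrow J_0,\qquad x\longmapsto\cl(e\,x-D).
\]
Over $\bar K$ it is an Abel--Jacobi embedding followed by $[e]$ and a translation. Since $X_0$ has genus at least $1$, it is non-constant. The homomorphism $f^*:J_0\to J$ has finite kernel, because $f_*f^*=[\deg f]$. So the image of $f^*\circ j$ is a curve in $J$.

Thus $f^*\circ j$ defines a rational map $\cax_0\dashrightarrow\caj$ over $B$, the closure of whose image is a surface dominating $B$. Compose it with a dominant $k$-rational map $\bba^n_k\dashrightarrow\cax_0$. On a small enough dense open set $W\subset\bba^n_k$, the composite is a morphism $F$ as required by $(\cah)$.
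\end{proof}

\section{An example}\label{example}

Let $p\in k[x]$ be separable of degree $2g+1\geq3$, and let $J$ be the Jacobian of Shioda's curve
\[
y^2=p(x)+t^2
\]
over $K=k(t)$. For $p$ split over $k$, it is shown in \cite[\S6.2]{hs} that base change to the conic $x=\alpha$ raises the rank for almost all $\alpha\in k$. Lemma \ref{key} gives an explicit condition on $\alpha$, and needs no knowledge of $J(K)$.

\begin{proposition}
Let $\alpha\in k$ be such that $p(\alpha)\neq0$ and $p(x)-p(\alpha)$ is separable. Then the substitution $t=\frac12\left(s-p(\alpha)/s\right)$ gives $\rk J(k(s))\geq\rk J(K)+1$.
\end{proposition}

\begin{proof}
Take for $U$ the set of $t\in\bba^1$ for which $p(x)+t^2$ is separable. Over $U$ the family of curves is smooth, and the point at infinity embeds it in $\caj_U$. Define $Q:\bbp^1_k\to\caj$ by
\[
x=\alpha,\qquad y=\tfrac12\left(s+p(\alpha)/s\right),\qquad t=\tfrac12\left(s-p(\alpha)/s\right).
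\]
At a point $s\in\bar k$ with $s^2=-p(\alpha)$ we have $dy/ds=1$ and $dt/ds=0$. There $t^2=-p(\alpha)$, so $t\in U$, and Lemma \ref{key} applies.
\end{proof}

\end{document}
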